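\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\algR}{\mathbb{R}_{\mathbb{A}}}
\newcommand{\gft}{\mathbb{F}_2}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\abs}{\operatorname{abs}}
\newcommand{\cond}[1]{\textup{\textbf{(#1)}}}
\newenvironment{condition}[1]
 {\begin{list}{}{\setlength{\leftmargin}{44pt}\setlength{\labelwidth}{36pt}}
  \item[\textbf{(#1)}]}
 {\end{list}}
\newcommand{\sketch}{\noindent\textit{Proof sketch.} }

\title{A short proof of the dichotomy for\\ partition functions with mixed signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric matrix of real algebraic numbers defines a \emph{partition
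function}, which is a weighted count of graph homomorphisms. Goldberg, Grohe,
Jerrum and Thurley proved that each such function is computable in polynomial
time or \#P-hard, and that the matrix can be classified in polynomial time.

We give a short, self-contained proof of their theorem. The only hardness
result that we assume concerns counting cuts; even the dichotomy for
nonnegative matrices is proved along the way. One reduction shows that a
partition function is hard as soon as some gadget has two rows that are neither
parallel nor orthogonal. Applied to an edge, a path of length two and a gadget
on seven vertices, this yields an explicit tractability criterion in terms of
quadratic polynomials over~$\gft$.
\end{abstract}

\section{Introduction}

Let $A$ be a symmetric $m\times m$ matrix over the field $\algR$ of real
algebraic numbers. Its indices $[m]=\{1,\dots,m\}$ are called \emph{spins}, and
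a \emph{configuration} of a graph $G=(V,E)$ is a map $\xi:V\to[m]$. The
\emph{$A$-weight} of $\xi$ on $G$ is the product in the formula
\[
 Z_A(G)=\sum_{\xi:V\to[m]}\ \prod_{uv\in E}A_{\xi(u),\xi(v)},
\]
which defines the \emph{partition function} of $A$. We say that $A$ is
\emph{tractable} if $Z_A$ is computable in polynomial time, and \emph{hard} if
computing $Z_A$ is \#P-hard. The subject of this paper is the theorem of
Goldberg, Grohe, Jerrum and Thurley~\cite{GGJT} that every matrix is one or the
other.

\subsection*{Examples}
Consider
\[
 S=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad
 U=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
 H_2=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
The matrix $S$ counts independent sets and is hard. The rows of $U$ are
parallel, and $Z_U(G)=\prod_v\big(1+(-1)^{\deg v}\big)$. The rows of $H_2$ are
orthogonal, and $Z_{H_2}(G)$ is the sum of $(-1)^{\sum_{uv\in E}\xi_u\xi_v}$
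over $\xi\in\gft^V$, which is easy to evaluate because the exponent is
quadratic. Orthogonality of the rows of the matrix itself is not enough,
however. The Hadamard matrix with entries
$(-1)^{x\cdot y+x_1x_2x_3+y_1y_2y_3}$, for $x,y\in\gft^3$, is hard.

\subsection*{Complexity}
Dyer and Greenhill~\cite{DG} classified the matrices with entries $0$ and $1$.
Bulatov and Grohe~\cite{BG} showed that a nonnegative matrix is tractable if any
two of its rows are parallel or have disjoint supports, and is hard otherwise.
The proof for mixed signs in~\cite{GGJT} starts from this result. It uses
pinning, twin reduction and tensor decompositions to pass to Hadamard matrices
with vertex weights that depend on the parity of the degree, and then classifies
these by a further series of reductions. Later work has extended the theorem
considerably (see Section~\ref{sec:related}), but we know of no short proof.

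\subsection*{Results and outline of the proofs}
We prove the main theorem of~\cite{GGJT} in full.

\begin{thm}[Dichotomy Theorem]\label{thm:main}
Every symmetric matrix $A\in\algR^{m\times m}$ is tractable or hard. Moreover,
given $A$, one can decide in polynomial time which alternative applies.
\end{thm}

Their classification of Hadamard matrices, that is, of square $\pm1$-matrices
with pairwise orthogonal rows, follows in a few lines. Such a matrix $H$ has a
\emph{quadratic representation} if its spins can be identified with $\gft^k$ so
that $H_{x,y}=(-1)^{h(x,y)}$ for a polynomial $h$ of degree at most~$2$.

\begin{thm}[Hadamard Matrices]\label{thm:hadamard}
Symmetric Hadamard matrices with a quadratic representation are tractable, and
all other symmetric Hadamard matrices are hard.
\end{thm}

We prove hardness only once. Suppose that a gadget has two rows that are neither
parallel nor orthogonal. Interpolation lets us use the squared cosine of the
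angle between two rows as an edge weight. Two extra vertices then confine all
other vertices to a closest pair of directions, and what remains counts cuts.

The rest is linear algebra on the original matrix. Suppose that in every gadget
any two rows are parallel or orthogonal. An edge and a path of length two show
that each nonzero entry of $A$ is a product of vertex factors and a sign, and
that the sign is given by a bilinear form over $\gft$. A third gadget shows that
the total weight which a vertex of degree $d$ gives to each sign pattern is
described by a quadratic polynomial. These facts turn $Z_A$ into a quadratic
Gauss sum.

Since a gadget may have several inputs, any spin that we wish to hold fixed can
be made part of the row index. This is why no pinning lemma is needed.
Disconnected and bipartite matrices need no separate treatment either.

\subsection*{Preliminaries}
As in~\cite{GGJT}, graphs may have loops and parallel edges, and reductions are
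polynomial-time Turing reductions. A loop adds $2$ to the degree. When $A$ is
fixed we compute in the number field generated by its entries, where arithmetic,
equality tests and the solution of linear systems take polynomial time. When $A$
is the input, we only determine signs of entries and compare products of at most
two entries. This takes polynomial time in the standard representations, whether
the entries are given by separate polynomials and isolating intervals or within
a common number field.

We write $A_x$ for row $x$ of $A$, $\circ$ for the entrywise product, and
$\abs(A)$ for the matrix of absolute values. Two vectors are \emph{parallel} if
they are linearly dependent.

A \emph{gadget} is a graph $\Gamma$ with $k+1$ distinct marked vertices, namely
$k\ge1$ \emph{inputs} and one \emph{output}. Its matrix $F_\Gamma$ has rows
indexed by $[m]^k$ and columns indexed by $[m]$. The entry in position
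$(\mathbf x,z)$ is the total $A$-weight of the configurations of $\Gamma$ that
give the spins $\mathbf x$ to the inputs and the spin $z$ to the output. Thus a
single edge has the rows $A_x$, and a path of length two with its output in the
middle has the rows $A_x\circ A_{x'}$.

Let $L$ be a finite vector space over $\gft$. We call $f:L\to\R$
\emph{quadratic} if there are an injective affine map $\phi:\gft^k\to L$, a
polynomial $g$ over $\gft$ of degree at most $2$, and a real number $\lambda$
such that $f(\phi(\eta))=\lambda(-1)^{g(\eta)}$ for all $\eta\in\gft^k$ and $f$
vanishes outside the image of $\phi$. We allow $k=0$ and $\lambda=0$.

All hardness comes from the following fact, which holds because counting maximum
cuts is \#P-hard~\cite{JS}.

\begin{fact}\label{fact:cuts}
Given a graph $G=(V,E)$ and an integer $c$, it is \#P-hard to count the sets
$U\subseteq V$ with exactly $c$ edges between $U$ and $V\setminus U$.
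\end{fact}

\section{The Tractability Conditions}\label{sec:conditions}

We state one condition on gadgets, followed by three finite conditions on $A$.
Each of the three is defined only when the preceding ones among them hold.

\paragraph{The Orthogonality Condition.}
\begin{condition}{OC}
For every gadget $\Gamma$, any two rows of $F_\Gamma$ are parallel or
orthogonal.
\end{condition}

\paragraph{The Rank Condition.}
\begin{condition}{RC}
Any two rows of $\abs(A)$ are parallel or have disjoint supports.
\end{condition}

Assume \cond{RC}, and call the nonempty supports of rows \emph{classes}. Distinct
classes are disjoint, and by symmetry they cover exactly the spins with nonzero
rows. If the class $C$ is the support of $A_y$, then the supports of the rows
$A_x$ with $x\in C$ all contain $y$. So they are one and the same class, which we
denote by $C'$. Since $y\in C'$, we have $C''=C$. It may happen that $C'=C$.

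Let $o_C$ be the least spin in $C$, and put
\[
 \alpha_C=1/A_{o_C,o_{C'}},\qquad\qquad w(x)=A_{x,o_{C'}}\ne0\quad(x\in C).
\]
For $x\in C$, the rows $x$ and $o_C$ of $\abs(A)$ are parallel. Hence there is a
unique vector $\pi(x)\in\gft^{C'}$, the \emph{pattern} of $x$, such that
\begin{equation}\label{eq:form}
 A_{x,y}=\alpha_C\,w(x)\,w(y)\,(-1)^{\pi(x)_y}\qquad(x\in C,\ y\in C').
\end{equation}
The symmetry of $A$ and the definition of $w$ give
\begin{equation}\label{eq:sym}
 \pi(x)_y=\pi(y)_x,\qquad \pi(o_C)=0,\qquad \pi(x)_{o_{C'}}=0.
\end{equation}
Let $L_C=\{\pi(x)\mid x\in C\}$.

\paragraph{The Group Condition.}
\begin{condition}{GC}
For every class $C$, the set $L_C$ is a subspace of $\gft^{C'}$.
\end{condition}

Assume \cond{GC}. For $a=\pi(x)\in L_C$ and $b=\pi(y)\in L_{C'}$, put
$\beta_C(a,b)=a_y=b_x$. The first expression does not depend on the choice of $x$
and is linear in $a$. The second does not depend on the choice of $y$ and is
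linear in $b$. So $\beta_C:L_C\times L_{C'}\to\gft$ is a well-defined bilinear
map.

\paragraph{The Quadratic Condition.}
For $d\ge1$, $\epsilon\in\{0,1\}$ and $\tau\in\{|w(x)|:x\in C\}$, define
functions on $L_C$ by
\[
 \mu_{C,d}(a)=\sum_{x\in C:\ \pi(x)=a}w(x)^d,\qquad\qquad
 \nu_{C,\epsilon,\tau}(a)=\sum_{x\in C:\ \pi(x)=a,\ |w(x)|=\tau}(\sgn w(x))^\epsilon .
\]
They are related by
\begin{equation}\label{eq:munu}
 \mu_{C,d}=\sum_\tau\tau^d\,\nu_{C,\epsilon,\tau}
 \qquad\text{whenever }d\equiv\epsilon\pmod2.
\end{equation}
\begin{condition}{QC}
For every class $C$ and each $\epsilon\in\{0,1\}$, there is a quadratic function
on $L_C$ of which all the functions $\nu_{C,\epsilon,\tau}$ are real multiples.
\end{condition}

\begin{thm}\label{thm:criterion}
If $A$ satisfies \cond{RC}, \cond{GC} and \cond{QC}, then $A$ is tractable.
Otherwise $A$ is hard.
\end{thm}

For a nonnegative matrix satisfying \cond{RC} all patterns are zero, so \cond{GC}
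and \cond{QC} hold trivially, and we recover the theorem of Bulatov and Grohe.
The hardness part of Theorem~\ref{thm:criterion} consists of three lemmas, which
are proved in full in Section~\ref{sec:proofs}.

\begin{lemma}[Orthogonality Lemma]\label{lem:orth}
If $A$ violates \cond{OC}, then $A$ is hard.
\end{lemma}

\sketch Two copies of a gadget simulate the Gram matrix of its rows, and with the
Gram matrix we can count cuts.

\begin{lemma}[Group Lemma]\label{lem:group}
If $A$ satisfies \cond{OC}, then it satisfies \cond{RC} and \cond{GC}.
\end{lemma}

\sketch The signs given by the sum of two patterns cannot be orthogonal to those
given by every pattern, so the sum is itself a pattern.

\begin{lemma}[Quadratic Lemma]\label{lem:quad}
If $A$ satisfies \cond{OC}, then it satisfies \cond{QC}.
\end{lemma}

\sketch The rows of a single gadget encode all translates of $\mu_{C,d}$,
multiplied by all characters. They are pairwise parallel or orthogonal only if
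$\mu_{C,d}$ is quadratic.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If one of the three conditions fails, then \cond{OC} fails by
Lemmas~\ref{lem:group} and~\ref{lem:quad}, and $A$ is hard by
Lemma~\ref{lem:orth}.

Suppose that all three hold. Since $Z_A$ is multiplicative over components and an
isolated vertex contributes the factor $m$, we may assume that $G=(V,E)$ is
connected and has an edge. A configuration has nonzero weight exactly when the
spin of each vertex $v$ lies in a class $C_v$, and $C_v=(C_u)'$ for every edge
$uv$. The class of one vertex determines all the others. So there are at most $m$
such assignments of classes, and we can list them.

Fix one of them, and group the configurations by their patterns
$a_v\in L_{C_v}$. By~\eqref{eq:form}, the contribution to $Z_A(G)$ is
\[
 \prod_{uv\in E}\alpha_{C_u}\cdot
 \sum_{(a_v)_{v\in V}}(-1)^{\sum_{uv\in E}\beta_{C_u}(a_u,a_v)}
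 \prod_{v\in V}\mu_{C_v,\deg v}(a_v).
\]
By \cond{QC} and~\eqref{eq:munu}, each $\mu_{C_v,\deg v}$ is an easily computed
multiple of one of at most $2m$ fixed quadratic functions. So we may substitute
$a_v=\phi_v(\eta_v)$ with $\phi_v$ affine, and replace the factor at $v$ by
$\lambda_v(-1)^{g_v(\eta_v)}$ with $g_v$ of degree at most $2$. As the maps
$\beta_C$ are bilinear, the contribution becomes a known constant times
$\sum_\eta(-1)^{g(\eta)}$, where $g$ has degree at most $2$ in at most $m|V|$
variables over $\gft$. Lemma~\ref{lem:gauss} below evaluates this sum in
polynomial time.
\end{proof}

\section{The Dichotomy Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:criterion}, it remains to test the three conditions in
polynomial time. For \cond{RC} we compare the supports of the rows and, when two
supports meet, test the $2\times2$ minors of these two rows of $\abs(A)$. The
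patterns are determined by the signs of the entries, and \cond{GC} is checked by
adding them in pairs.

Comparing the numbers $|w(x)|$ gives the functions $\nu_{C,\epsilon,\tau}$. These
take integer values in $[-m,m]$ on a space with at most $m$ elements. Condition
\cond{QC} says that, for each $C$ and $\epsilon$, they are pairwise parallel and
quadratic. By Lemma~\ref{lem:translate} below, we can test whether a function is
quadratic by trying at most $m$ translations and $2m$ affine functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
If $H$ has a quadratic representation, then $Z_H(G)$ is a sum to which
Lemma~\ref{lem:gauss} applies. For the other direction, it suffices to find such
a representation when the conditions of Theorem~\ref{thm:criterion} hold. There
is a single class $C$, and $w$ and $\alpha_C$ take values $\pm1$. No two rows are
parallel, so $\pi$ identifies the spins with the vector space $L_C$. Under this
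identification $w=\nu_{C,1,1}$ is quadratic with full support, and
so~\eqref{eq:form} is a quadratic representation.
\end{proof}

\section{Outline of the paper}

Section~\ref{sec:related} compares the proof with earlier work and credits the
ideas that it borrows. Section~\ref{sec:tech} contains four lemmas that are
independent of the preceding sections, and Section~\ref{sec:proofs} proves the
three lemmas stated in Section~\ref{sec:conditions}.

\section{Related Work}\label{sec:related}

The closest work is~\cite{GGJT}. From it we take the description of the tractable
cases by quadratic polynomials and the idea that rows form a group under
entrywise multiplication. Our third gadget plays the role of the ``lotus'' gadget
there, which also tests the degree by combining translations with characters.
Thurley~\cite{Thu} extended the theorem to Hermitian matrices and clarified its
algebraic structure. Cai, Chen and Lu~\cite{CCL} extended it to complex symmetric
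matrices, in a paper of over a hundred pages.

Condition \cond{OC} is a weak, real form of the Block Orthogonality condition in
Cai and Chen's dichotomy for complex-weighted counting constraint satisfaction
problems~\cite{CC}, where rows are also indexed by tuples. Special cases of it
occur in~\cite{GGJT,CCL}. The dichotomy of~\cite{CC} implies the first sentence
of Theorem~\ref{thm:main}, but does not provide the decision algorithm. Liu and
Meng~\cite{LM1} recently proved that Block Orthogonality implies the other
conditions of~\cite{CC} and is decidable, without a polynomial time bound. These
results are more general than ours; we treat neither complex entries nor vertex
weights.

The approaches above obtain hardness from the theorem of Bulatov and Grohe, whose
proof is itself long. Grohe and Thurley~\cite{GT} give a streamlined account of
it, and Chen, Curticapean and Dell~\cite{CCD} give a shorter proof for
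$0$-$1$-matrices. Counting configurations by weight (Lemma~\ref{lem:interp}), and
using this to single out extreme entries, are standard
techniques~\cite{DG,BG,GT,LM2}. Lemma~\ref{lem:gauss} is
classical~\cite{EK,LN}. Up to scaling, our nonzero quadratic functions are the
real stabiliser states of quantum information theory, and
Lemma~\ref{lem:translate} is a version of their known description~\cite{DD}.

Our contributions are the direct reduction in Lemma~\ref{lem:gram}, which takes
the place of the Bulatov--Grohe theorem, and the derivation of the whole
classification from \cond{OC} in Section~\ref{sec:proofs}.

\section{Technical Tools}\label{sec:tech}

\subsection{Interpolation}

\begin{lemma}[Interpolation Lemma]\label{lem:interp}
Fix a symmetric matrix $M$ over $\algR$ and an integer $r\ge1$. Given graphs
$G_1,\dots,G_r$ on a common vertex set, let $W_i(\xi)$ be the $M$-weight of $\xi$
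on $G_i$. With an oracle for $Z_M$, we can list in polynomial time all tuples
$(W_1(\xi),\dots,W_r(\xi))$ without a zero entry, together with the number of
configurations $\xi$ that produce each.
\end{lemma}

\begin{proof}
Let $e$ be the total number of edges, and let $\Omega$ be the set of products of
at most $e$ nonzero entries of $M$, with repetitions allowed. As $M$ is fixed,
$\Omega$ can be listed in polynomial time. For $\omega\in\Omega^r$, let
$n_\omega$ be the number of configurations that produce $\omega$. For
$1\le p_1,\dots,p_r\le|\Omega|$, ask the oracle about the graph that has $p_i$
copies of each edge of $G_i$, for every $i$. The answer is
\[
 \sum_{\omega\in\Omega^r}n_\omega\,\omega_1^{p_1}\cdots\omega_r^{p_r}.
\]
The matrix of this linear system is the $r$th tensor power of the matrix
$(\gamma^p)_{1\le p\le|\Omega|,\,\gamma\in\Omega}$. That is a Vandermonde matrix
with distinct nonzero nodes, so we can solve for the $n_\omega$.
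\end{proof}

\subsection{Basic \#P-hardness}

\begin{lemma}[Gram Lemma]\label{lem:gram}
Let $F$ be a matrix over $\algR$ with two rows that are neither parallel nor
orthogonal. Then $M=FF^T$ is hard.
\end{lemma}

\begin{proof}
Let
\[
 K_{x,y}=\frac{M_{x,y}^2}{M_{x,x}M_{y,y}}
\]
be the squared cosine of the angle between the rows $x$ and $y$ of $F$, and put
$K_{x,y}=0$ if one of these rows is zero. Then $0\le K_{x,y}\le1$, and $K_{x,y}$
depends only on the lines spanned by the two rows. The set
$[x]=\{y\mid K_{x,y}=1\}$ consists of the nonzero rows on the same line as $x$.
Let $\kappa$ be the largest entry of $K$ that is less than $1$. By hypothesis,
$0<\kappa<1$.

On any graph, a positive $K$-weight is a quotient of two nonzero $M$-weights, and
conversely. For the numerator we double every edge, and for the denominator we
replace every edge $uv$ by a loop at $u$ and a loop at $v$. So, by
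Lemma~\ref{lem:interp} with $r=8$, an oracle for $Z_M$ lets us count the
configurations that have prescribed positive $K$-weights on four given graphs.

Let $G=(V,E)$ be a graph with $n$ vertices. Let $N(j,c)$ be the number of sets
$U\subseteq V$ of size $j$ with exactly $c$ edges between $U$ and $V\setminus U$.
Add two vertices $s$ and $t$, and count the configurations $\xi$ of
$V\cup\{s,t\}$ with the following $K$-weights:
\[
 \begin{array}{l|cccc}
  \text{edge set}&\{st\}&\{sv\mid v\in V\}&\{tv\mid v\in V\}&E\\ \hline
  K\text{-weight}&\kappa&\kappa^{j}&\kappa^{n-j}&\kappa^{c}
 \end{array}
\]
Put $a=\xi(s)$ and $b=\xi(t)$. The first requirement is $K_{a,b}=\kappa$. Then
$[a]$ and $[b]$ are disjoint, and by the choice of $\kappa$,
\[
 K_{a,x}K_{b,x}=\kappa\quad\text{if }x\in[a]\cup[b],\qquad\qquad
 K_{a,x}K_{b,x}\le\kappa^2\quad\text{otherwise}.
\]
The second and third weights have product $\kappa^n$, which forces
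$\xi(v)\in[a]\cup[b]$ for every $v\in V$. On $[a]\cup[b]$, the entries of $K$ are
$1$ within each part and $\kappa$ between the parts. So, with
$U=\{v\in V\mid\xi(v)\in[b]\}$, the last three requirements say precisely that
$|U|=j$ and that $c$ edges of $G$ leave $U$. Our count is therefore
\[
 N(j,c)\sum_{(a,b):\ K_{a,b}=\kappa}\big|[a]\big|^{\,n-j}\,\big|[b]\big|^{\,j}.
\]
The sum is a positive integer that we can compute, so we obtain $N(j,c)$. By
Fact~\ref{fact:cuts}, computing $\sum_jN(j,c)$ is \#P-hard.
\end{proof}

\subsection{Quadratic Functions}

\begin{lemma}\label{lem:gauss}
Given a polynomial $g$ of degree at most $2$ in $n$ variables over $\gft$, we can
compute $\sum_{\eta\in\gft^n}(-1)^{g(\eta)}$ in polynomial time.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Otherwise use $\eta_1^2=\eta_1$ to write
$g=\eta_1\ell+g'$, where $\ell$ is affine and neither $\ell$ nor $g'$ involves
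$\eta_1$. Summing over $\eta_1$ leaves twice the sum of $(-1)^{g'}$ over the
solutions of $\ell=0$. If $\ell$ is the constant $1$, the answer is $0$. If
$\ell$ is the constant $0$, continue with $g'$. In the remaining case, solve
$\ell=0$ for one variable and substitute in $g'$. This leaves a single sum of the
same kind in fewer variables.
\end{proof}

\begin{lemma}[Translation Lemma]\label{lem:translate}
A function $f:L\to\R$ is quadratic if and only if, for every $a\in L$, one of the
following holds:
\begin{itemize}
\item[(1)] $f(b)f(b+a)=0$ for all $b\in L$;
\item[(2)] there is an affine function $\ell_a:L\to\gft$ such that
 $f(b+a)=(-1)^{\ell_a(b)}f(b)$ for all $b\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $f\ne0$. If $f$ is quadratic, its support is an affine
subspace. Translation by $a$ either moves this subspace off itself, which
gives~(1), or acts on its coordinates as $\eta\mapsto\eta+\delta$. In the latter
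case $g(\eta+\delta)+g(\eta)$ is affine in $\eta$, and extending it to an affine
function on $L$ gives~(2).

Conversely, choose $b_0$ with $f(b_0)\ne0$, and let
$L_0=\{a\mid f(b_0+a)\ne0\}$. Every $a\in L_0$ violates~(1) and so
satisfies~(2). In particular, translation by $a$ preserves the support $b_0+L_0$,
so $L_0$ is a subspace. Let $a_1,\dots,a_k$ be a basis of $L_0$. Applying~(2) one
coordinate at a time, we get
\[
 f\Big(b_0+\sum_i\eta_ia_i\Big)=(-1)^{g(\eta)}f(b_0),\qquad\text{where}\quad
 g(\eta)=\sum_i\eta_i\,\ell_{a_i}\Big(b_0+\sum_{j<i}\eta_ja_j\Big).
\]
This polynomial has degree at most $2$.
\end{proof}

\section{The Proofs for Section~\ref{sec:conditions}}\label{sec:proofs}

\subsection{The Orthogonality Condition}

\begin{proof}[Proof of Lemma~\ref{lem:orth}]
Let $\Gamma$ be a gadget with $k$ inputs that violates \cond{OC}, and let
$F=F_\Gamma$. Given a graph $G$, replace each vertex $v$ by $k$ vertices
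$v_1,\dots,v_k$. Replace each edge $uv$ by two copies of $\Gamma$, one with
inputs $u_1,\dots,u_k$ and one with inputs $v_1,\dots,v_k$, which share a new
output vertex. Call the resulting graph $G^*$.

If the two tuples of inputs have spins $\mathbf x$ and $\mathbf y$, then the two
copies contribute $\sum_zF_{\mathbf x,z}F_{\mathbf y,z}$. Hence
$Z_A(G^*)=Z_{FF^T}(G)$, and $A$ is hard by Lemma~\ref{lem:gram}.
\end{proof}

\subsection{The Group Condition}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
The nonnegative vectors $A_x\circ A_x$ are rows of the path gadget. If two of
them are orthogonal, their supports are disjoint. If they are parallel, so are
the corresponding rows of $\abs(A)$. This proves \cond{RC}.

Fix a class $C$, and write $o=o_C$ and $o'=o_{C'}$. For $a\in\gft^{C'}$, define
$\chi_a:C'\to\{\pm1\}$ by $\chi_a(y)=(-1)^{a_y}$. Let $x,z\in C$. The vectors
$A_x$ and $A_x\circ A_z$ vanish outside $C'$, and by~\eqref{eq:form} their
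restrictions to $C'$ are nonzero multiples of $w\chi_{\pi(x)}$ and
$w^2\chi_{\pi(x)+\pi(z)}$, respectively. By~\eqref{eq:sym}, all the functions
$\chi$ that occur here take the value $1$ at $o'$, so two of them are parallel
only if they are equal. Now apply \cond{OC} to the rows $A_x$ and $A_z$ of the
edge gadget, and to the rows $A_x\circ A_z$ and $A_q\circ A_o$ of the path
gadget, where $q\in C$. For all $a,b,c\in L_C$, we obtain
\begin{align}
 \sum_{y\in C'}w(y)^2\chi_a(y)\chi_b(y)&=0\qquad\text{if }a\ne b,\label{eq:two}\\
 \sum_{y\in C'}w(y)^4\chi_{a+b+c}(y)&=0\qquad\text{if }a+b\ne c.\label{eq:four}
\end{align}

For $y\in C'$, put
\[
 T(y)=\sum_{x\in C}w(x)^2\chi_{\pi(x)}(y)=\sum_{x\in C}w(x)^2\chi_{\pi(y)}(x).
\]
If $\pi(y)\ne0$, then $T(y)=0$ by~\eqref{eq:two}, applied to the class $C'$ and
the patterns $\pi(y)$ and $0$. If $\pi(y)=0$, as happens for $y=o'$, then
$T(y)>0$ and $\chi_a(y)=1$ for every $a\in L_C$. So, for all $a,b\in L_C$,
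\[
 0<\sum_{y\in C'}w(y)^4\chi_{a+b}(y)\,T(y)
  =\sum_{x\in C}w(x)^2\sum_{y\in C'}w(y)^4\chi_{a+b+\pi(x)}(y).
\]
The inner sum is nonzero for some $x$, and then $a+b=\pi(x)\in L_C$
by~\eqref{eq:four}. This proves \cond{GC}.
\end{proof}

\subsection{The Quadratic Condition}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
We keep the notation of the previous proof. Fix $d\ge1$ and write
$\mu=\mu_{C,d}$. We first show that $\mu$ is quadratic.

Consider the following gadget, whose seven vertices we name after the spins that
they will carry. It has four inputs $x,y,o,o'$, an output $z$, and two further
vertices $p,q$. Its edges are
\[
 yz,\quad px,\quad pz,\quad pq,\quad po,\quad
 \text{and $d-1$ parallel edges }qo'.
\]
For spins $x\in C$ and $y\in C'$, the row $(x,y,o,o')$ vanishes outside $C$, and
its entry at $z\in C$ is
\[
 A_{z,y}\sum_{q\in C}w(q)^{d-1}\sum_{p\in C'}A_{x,p}A_{z,p}A_{q,p}A_{o,p}.
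\]
By~\eqref{eq:form} and~\eqref{eq:four}, the inner sum is zero unless
$\pi(q)=\pi(z)+\pi(x)$, in which case it equals
$\alpha_C^3\,w(x)w(z)w(q)\sum_{p\in C'}w(p)^4$. So the sum over $q$ produces
$\mu(\pi(z)+\pi(x))$. With $a=\pi(x)$, the row is therefore a nonzero constant
times the vector
\[
 f_{a,y}(z)=w(z)^2\,\chi_{\pi(z)}(y)\,\mu(\pi(z)+a)\qquad(z\in C).
\]
By \cond{OC}, the vectors $f_{a,y}$, for $a\in L_C$ and $y\in C'$, are pairwise
parallel or orthogonal.

Suppose that $a\in L_C$ violates alternative~(1) of Lemma~\ref{lem:translate}
for $\mu$. Grouping the spins $z$ by their pattern $b$ gives
\[
 \langle f_{a,y},f_{0,o'}\rangle
 =\sum_{b\in L_C}\mu_{C,4}(b)\,\mu(b)\,\mu(b+a)\,\chi_b(y).
\]
Since $\mu_{C,4}$ is positive, the coefficients of the $\chi_b$ are not all zero.
The functions $\chi_b$ with $b\in L_C$ are linearly independent
by~\eqref{eq:two}. Hence the inner product is nonzero for some $y\in C'$, and for
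this $y$ the two vectors are nonzero and parallel. That is, for some real
$\lambda$,
\[
 (-1)^{b_y}\mu(b+a)=\lambda\,\mu(b)\qquad\text{for all }b\in L_C.
\]
Squaring and summing over $b$ shows that $\lambda=\pm1$. As $b\mapsto b_y$ is
linear, alternative~(2) holds. Thus $\mu_{C,d}$ is quadratic for every $d\ge1$.

Finally, fix $\epsilon\in\{0,1\}$. Up to scaling, there are only finitely many
quadratic functions on $L_C$. So one of them, say $f$, satisfies
$\mu_{C,d}\in\R f$ for infinitely many $d\equiv\epsilon\pmod2$. Let $\theta$ be
any linear functional on $\R^{L_C}$ with $\theta(f)=0$. By~\eqref{eq:munu},
\[
 \sum_\tau\tau^d\,\theta(\nu_{C,\epsilon,\tau})=0
\]
for infinitely many $d$. All coefficients $\theta(\nu_{C,\epsilon,\tau})$ must
vanish, since otherwise the nonzero term with the largest $\tau$ would dominate
for large $d$. As $\theta$ was arbitrary, every $\nu_{C,\epsilon,\tau}$ is a
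multiple of $f$. This is \cond{QC}.
\end{proof}

\end{document}
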